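# Classicality of half-integral weight overconvergent eigenforms at every finite slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramsey proved that an overconvergent modular form of weight $\lambda+\frac12$ and $U_{p^2}$-slope less than $2\lambda-1$ is classical. We remove the slope bound: a finite slope eigenform of weight at least $5/2$ is classical if and only if its Shimura lift is. The same holds in weight $3/2$ outside an explicit set of Eisenstein eigensystems. We also determine the quotient of overconvergent by classical forms at every finite slope, and deduce that Ramsey's bound is sharp. The prime, level and nebentypus are arbitrary.

## 1. Introduction

Fix a prime $p$ and a level $L=Mp^m$ with $p\nmid M$, $m\ge1$ and $4\mid L$. Coefficients lie in a finite extension $K/\mathbb Q_p$, enlarged when needed, and $v(p)=1$. For a character $\chi$ modulo $L$, write $M_k(\chi)\subset M_k^\dagger(\chi)$ for the classical and overconvergent forms of weight $k$, and $S_k(\chi)\subset S_k^\dagger(\chi)$ for the cusp forms. We omit $\chi$ for level $\Gamma_1(L)$. By [R1, Prop. 6.2], Ramsey's space of weight $a\mapsto a^\lambda\psi(a)$ is the sum of the spaces $M^\dagger_{\lambda+1/2}(\chi)$ over the $\chi$ with $p$-part $\psi$.

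Let $\mathcal H$ be the polynomial $K$-algebra on symbols $T_\ell$, for primes $\ell\nmid L$, and $T_p=U$. They act as $T_\ell,U_p$ in integral weight and as $T_{\ell^2},U_{p^2}$ in half-integral weight. An *eigensystem* is a homomorphism $x:\mathcal H\to K$ with $x(U)\ne0$, and its *slope* is $v(x(U))$. For an $\mathcal H$-module $V$, we write $V[x]$ for the eigenspace, $V_x$ for the generalized eigenspace, and $V_\alpha$ for the generalized $\alpha$-eigenspace of $U$.

### Previous results

Ramsey [R1, §6] proved the following. If $F\in M^\dagger_{\lambda+1/2}$ and $P(U)F$ is classical, where all roots of $P$ have valuation less than $2\lambda-1$, then $F$ is classical. Ordinary families had been studied by Hida [Hi]. For odd $p$, Ramsey [R2] also interpolated the Shimura lift to a map of reduced eigencurves. To my knowledge, there is no classicality theorem in half-integral weight beyond this slope range.

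In integral weight, Coleman [Co1] treats the critical slope using $(q\,d/dq)^{k-1}$. Moreover, an eigenform for all Hecke operators is determined up to scalar by its eigenvalues. Neither tool is available in half-integral weight, where the eigenvalues only relate the coefficient $a_{tn^2}$ to $a_t$.

### New results

Let $\lambda\ge1$. Call $x$ *classical* if, for some multiple $L'$ of $L$, there is a nonzero holomorphic form $f$ of weight $2\lambda$ on $\Gamma_1(L')$ with $Uf=x(U)f$ and $T_\ell f=x(T_\ell)f$ for all $\ell\nmid L'$.

Call $x$ *exceptional* if $\lambda=1$ and there are primitive Dirichlet characters $\psi_1,\psi_2$ such that:

- $x(T_\ell)=\psi_1(\ell)+\ell\psi_2(\ell)$ for almost all $\ell$, and $x(U)=p\psi_2(p)$;
- the primitive character attached to $\psi_1/\psi_2$ takes the value $1$ at some prime dividing $L$.

**Theorem A.** *Let $\lambda\ge1$, and let $F\in M^\dagger_{\lambda+1/2}(\chi)$ be a nonzero eigenform of finite slope whose eigensystem $x$ is not exceptional. Then $F$ is classical if and only if $x$ is classical.*

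Classical eigensystems have slope at most $2\lambda-1$. So the new case is the critical slope $2\lambda-1$, which includes critical CM and Eisenstein points. I make no claim about Theorem A for exceptional $x$. The next theorem has no exceptions.

**Theorem B.** *Let $\lambda\in\mathbb Z$, $k=\lambda+\frac12$ and $\chi'=\chi\cdot\left(\frac L\cdot\right)$. Let $\alpha\ne0$ and $\beta=p^{1-2\lambda}\alpha$. There is a perfect pairing*
$$\{\ ,\ \}:\ \frac{M_k^\dagger(\chi)_\alpha}{M_k(\chi)_\alpha}\times\frac{S^\dagger_{2-k}(\chi')_\beta}{S_{2-k}(\chi')_\beta}\longrightarrow K$$
*with $\{T_nF,G\}=n^{2\lambda-1}\{F,T_nG\}$ for every generator $T_n$ of $\mathcal H$. The same holds with $k=2\lambda$ and $\chi'=\chi$.*

Ramsey's theorem is the case $v(\beta)<0$, where the second space is zero.

**Corollary C.** *Let $k=\lambda+\frac12$ with $\lambda\geq1$.*

1. *If $\lambda\ge2$, then*
$$\det(1-TU\mid M_k^\dagger(\chi))=\det(1-TU\mid M_k(\chi))\,\det(1-p^{2\lambda-1}TU\mid S^\dagger_{2-k}(\chi')).$$
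2. *For every $p$ there is a level at which, for infinitely many $\lambda$, Ramsey's theorem becomes false if roots of valuation $2\lambda-1$ are allowed.*
3. *Let $x$ be a classical, non-exceptional eigensystem of slope $2\lambda-1$ occurring in $M_k^\dagger(\chi)$. Then*
$$M_k(\chi)_x=M_k^\dagger(\chi)[x],\qquad \dim M_k^\dagger(\chi)_x=e\cdot\dim M_k(\chi)_x,$$
*where $e$ is the ramification index at $x$ of the integral weight cuspidal eigencurve for $\mathcal H$ over weight space.*
4. *A finite slope eigenform in $S_k^\dagger(\chi)$ with absolutely irreducible Galois representation is classical if and only if that representation is de Rham at $p$.*

At critical CM points one has $e>1$ [Be]. There every eigenform is classical, although the generalized eigenspace is not.

### Method

Theorem B comes from Serre duality. In integral weight it is essentially the higher Coleman theory of Boxer and Pilloni [BP]. Our residue argument is in the spirit of Borcherds' modularity criterion [Bo], and it uses Buzzard's analytic continuation [Bu].

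We then apply Shimura lifts in the dual weight $2-k$, which is usually negative, to compare the obstructions to classicality in weights $\lambda+\frac12$ and $2\lambda$. Finally we use freeness over a smooth eigencurve, an idea that Bellaïche [Be] applied to modular symbols.

## 2. Preliminaries

In §§2–3, $\lambda$ is any integer and $(k,\nu)$ is either $(\lambda+\frac12,2)$ or $(2\lambda,1)$. Thus $\nu(k-1)=2\lambda-1$, and replacing $k$ by $2-k$ replaces $\lambda$ by $1-\lambda$.

### Sheaves and operators

Put $\Gamma=\Gamma_1(L)$ and $X=X_1(L)$, and let $C$ be the divisor of cusps. Let $\theta=\sum_{n\in\mathbb Z} q^{n^2}$ and $\Sigma=\frac14\operatorname{div}(\theta^4)$. As in [R1], forms and cusp forms of weight $k$ are the sections of
$$\omega_k=\mathcal O(\lfloor2k\Sigma\rfloor)\,\theta^{2k},\qquad \omega_k^0=\mathcal O(\lceil2k\Sigma\rceil-C)\,\theta^{2k}.$$
Since $4\Sigma$ is integral, the map $(F,G)\mapsto FG\,dq/q$ is an isomorphism
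$$\omega_k\otimes\omega^0_{2-k}\cong\Omega^1_X.\tag{1}$$

We use Shimura's notation $F|(\gamma,J)=J(z)^{-2k}F(\gamma z)$ from [Sh, §1]. An element $\gamma\in\Gamma_0(4)$ acts with $J=\theta(\gamma z)/\theta(z)$. Put
$$\xi_n=\left(\begin{pmatrix}1&0\\0&n^\nu\end{pmatrix},n^{\nu/4}\right),\qquad W=\left(\begin{pmatrix}0&-1\\L&0\end{pmatrix},L^{1/4}(-iz)^{1/2}\right).$$
For $\xi=\xi_n^{\pm1}$, let $F|[\xi]$ be the trace of $F|\xi$ from $\Gamma\cap\xi^{-1}\Gamma\xi$ to $\Gamma$. Then
$$T_nF=n^{\nu(k/2-1)}F|[\xi_n].\tag{2}$$
Geometrically, one pulls back along $\pi_2:z\mapsto z/n^\nu$ and takes the trace along $\pi_1:z\mapsto z$. These operations are algebraic, so they also apply to rigid analytic sections [R1, §§5–6].

The operator $W$ preserves the sheaves $\omega_k^0$ and covers the Fricke involution $w$ of $X$. It carries nebentypus $\chi'$ to $\chi^{-1}$ [Sh, Prop. 1.4]. A direct computation shows that $W\xi_n^{-1}$ and $\xi_nW$ act in the same way. Hence
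$$G|W|[\xi_n^{-1}]=G|[\xi_n]|W.\tag{3}$$

### The multiplicative locus

For a point $(E,P)$ of the rigid curve $X$, let $H$ be the $p$-part of $\langle P\rangle$. Let $Z$ be the connected affinoid on which $H$ is multiplicative. Recall that a subgroup of order $p$ has a degree in $[0,1]$, equal to $1$ in the multiplicative case and $0$ in the étale case. On a Tate curve, $\mu_p$ has degree $1$ and the other subgroups have degree $0$. Then $Z$ is defined by $\deg(H/pH)=1$.

Consider the finite map
$$u=\Delta(p^mz)/\Delta(p^{m-1}z):X\to\mathbb P^1.$$
At points of good reduction, $|u|=p^{12(1-\deg(H/pH))}$, because $\Delta$ is a unit on Néron differentials. At the other points, $q$-expansions give $|u|<1$ on $Z$ and $|u|>p^{12}$ off $Z$. Therefore $Z=\{|u|\le1\}$, and the zeros of $u$ are the cusps in $Z$. With $Z_r=\{|u|\le r\}$, we have
$$M_k^\dagger=\varinjlim_{r\to1^+}H^0(Z_r,\omega_k),\qquad S_k^\dagger=\varinjlim_{r\to1^+}H^0(Z_r,\omega^0_k).$$

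The $q$-expansion map is injective on these spaces. For each $T_n$ we have
$$\pi_1^{-1}(Z)\subset\pi_2^{-1}(Z).\tag{4}$$
The operator $U$ is compact on sections over $Z_r$ for $r$ near $1$. So for $\alpha\ne0$ both spaces have a *Riesz decomposition*: a finite-dimensional summand on which $U-\alpha$ is nilpotent, and a complement on which it is bijective.

**Lemma 1.** *Let $\alpha\neq0$. If $v(\alpha)<0$, then $(M_k^\dagger)_\alpha=0$. If $v(\alpha)>0$, then $(M_k^\dagger)_\alpha=(S_k^\dagger)_\alpha$.*

*Proof.* Overconvergent forms have bounded $q$-expansions, and $U\sum a_nq^n=\sum a_{p^\nu n}q^n$. This gives the first claim.

The cusps in $Z$ are the $\gamma\infty$ with $\gamma\in\Gamma_0(p^m)$. Let $\tau$ be translation by $M$. The elements $\gamma\tau^i\gamma^{-1}\in\Gamma$, for $0\le i<p^\nu$, are coset representatives for the trace defining $U$. If the multiplier of $\tau$ at this cusp is nontrivial, then no form has a nonzero constant term there. Otherwise all $p^\nu$ terms of the trace have the same constant term. Write
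$$\begin{pmatrix}1&0\\0&p^\nu\end{pmatrix}\gamma=\gamma'\begin{pmatrix}1&*\\0&p^\nu\end{pmatrix},\qquad\gamma'\in\Gamma_0(p^m).$$
By (2), the constant term of $UF$ at $\gamma\infty$ is a root of unity times that of $F$ at $\gamma'\infty$. So the powers of $U$ on $M_k^\dagger/S_k^\dagger$ form a finite set, and the nonzero eigenvalues on this quotient are roots of unity. ∎

Put $\mathcal U=X\setminus w(Z)$. This is the connected open set on which $\deg H[p]>0$ [Bu, §4]. The Fréchet space $\mathcal F=H^0(\mathcal U,\omega^0_{2-k})$ embeds in $S^\dagger_{2-k}$.

**Lemma 2.** *The algebra $\mathcal H$ acts continuously on $\mathcal F$. For $\beta\ne0$ we have $\mathcal F=(S^\dagger_{2-k})_\beta\oplus\mathcal N$, where $\mathcal N$ is closed and $U-\beta$ is a topological automorphism of $\mathcal N$.*

*Proof.* The geometric argument is Buzzard's; compare [R1, §6]. Isogenies of degree prime to $p$ preserve $d=\deg H[p]$. Dividing by a subgroup of order $p$ other than $H[p]$ replaces $d$ by a number at least $\min(pd,\,1-(1-d)/p)$ [Bu, Thm. 3.3]. Also, after $m-1$ such divisions, the new pair $(E/pH,H/pH)$ is isomorphic to the original pair $(E,H[p])$.

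It follows that the Hecke correspondences preserve $\mathcal U$. Moreover, given $r>1$ and an affinoid in $\mathcal U$, all high iterates of the $U$-correspondence carry that affinoid into $Z_r$.

Suppose $G\in S^\dagger_{2-k}$ and $G_0=(U-\beta)G\in\mathcal F$. The identity
$$G=\beta^{-n}U^nG-\sum_{i<n}\beta^{-i-1}U^iG_0$$
extends $G$ compatibly to every affinoid in $\mathcal U$, so $G\in\mathcal F$. Hence $(S^\dagger_{2-k})_\beta\subset\mathcal F$, and $U-\beta$ is bijective on the intersection $\mathcal N$ of $\mathcal F$ with the Riesz complement. The Riesz projector is continuous, so $\mathcal N$ is closed. The open mapping theorem finishes the proof. ∎

## 3. Proof of Theorem B

**Step 1: Serre duality.** Let $\mathcal G=H^0(X\setminus Z,\omega^0_{2-k})$. Let $\mathcal G_0\subset\mathcal G$ consist of the algebraic sections with poles only at cusps in $Z$. For $F\in M_k^\dagger$ and $G\in\mathcal G_0$ put
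$$\langle F,G\rangle=\sum_{c\in Z}\operatorname{Res}_c(FG\,dq/q).$$
We claim that $\mathcal G_0$ is dense in $\mathcal G$, that $\langle F,\cdot\rangle$ extends continuously to $\mathcal G$, and that the sequence
$$0\to M_k\to M_k^\dagger\to\mathcal G^\vee\to S_{2-k}^\vee\to0\tag{5}$$
is exact. Here $\vee$ denotes the continuous dual.

The vector bundle $u_*\omega_k$ on $\mathbb P^1$ is a direct sum of line bundles $\mathcal O(n\infty)$. By (1) and duality for a finite flat map, the trace identifies $u_*\omega^0_{2-k}$ with the corresponding sum of the bundles $\Omega^1(-n\infty)$. Traces preserve sums of residues, so it suffices to treat one summand.

For one summand, the analogues of $M_k^\dagger$ and $\mathcal G$ are
$$\Big\{\sum_{i\ge0}a_iu^i\text{ of radius}>1\Big\},\qquad\Big\{\sum_{i>n}b_iu^{-i-1}du\text{ convergent for }|u|>1\Big\}.$$
The subspace $\mathcal G_0$ corresponds to the finite sums, which are dense, and the pairing is $\sum a_ib_i$. The dual of the second space consists of the sequences $(a_i)_{i>n}$ such that $|a_i|r^i$ is bounded for some $r>1$.

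The kernel of the map from the first space to this dual is the space of polynomials of degree at most $n$. This is $H^0(\mathbb P^1,\mathcal O(n\infty))$. The image is the annihilator of the $u^{-i-1}du$ with $n<i<0$, and these span $H^0(\mathbb P^1,\Omega^1(-n\infty))$. This proves the claim.

**Step 2: Hecke operators.** For $G\in\mathcal G_0$, consider the meromorphic differential $(F|\xi_n)\,G\,dq/q$ on $\pi_2^{-1}(Z)$. Outside $\pi_1^{-1}(Z)$ it comes from the product of a holomorphic form and a cuspidal one, so it is regular there. By (4), its traces under $\pi_1$ and $\pi_2$ are both defined on $Z$, and $G|[\xi_n^{-1}]\in\mathcal G_0$. Computing the sum of its residues through each trace gives
$$\langle F|[\xi_n],G\rangle=\langle F,G|[\xi_n^{-1}]\rangle.$$
By density this holds for all $G\in\mathcal G$.

The operator $W$ identifies $\mathcal F$ with $\mathcal G$. For $G\in\mathcal F$ define $\{F,G\}=\langle F,G|W\rangle$. By (2) and (3),
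$$\{T_nF,G\}=n^{\nu(k-1)}\{F,T_nG\}=n^{2\lambda-1}\{F,T_nG\}.$$
The pairing $\langle\ ,\ \rangle$ is invariant under $\Gamma_0(L)$. So $\{\ ,\ \}$ pairs nebentypus $\chi$ only with nebentypus $\chi'$.

**Step 3: finite slope parts.** Replace $\mathcal G$ by $\mathcal F$ in (5), and let $U$ act on the last two terms by the transpose of $p^{2\lambda-1}U$. The sequence is then equivariant. By Lemma 2, all four terms have Riesz decompositions at $\alpha$. Equivariant maps respect such decompositions, so
$$0\to M_k(\chi)_\alpha\to M_k^\dagger(\chi)_\alpha\to S^\dagger_{2-k}(\chi')_\beta^\vee\to S_{2-k}(\chi')_\beta^\vee\to0$$
is exact. This is Theorem B. ∎

Applying Theorem B in the weights $k$ and $2-k$, together with Lemma 1, gives
$$(M_k^\dagger)_\alpha=(M_k)_\alpha\quad\text{and}\quad(S_k^\dagger)_\alpha=(S_k)_\alpha\qquad\text{if }v(\alpha)<2\lambda-1.\tag{6}$$

## 4. Shimura lifts in all weights

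For squarefree $t\ge1$ and $F=\sum a_nq^n$ of weight $\lambda+\frac12$ and nebentypus $\chi$, put
$$\mathrm{Sh}_tF=\sum_{n\ge1}\Big(\sum_{d\mid n}\chi(d)\Big(\frac{(-1)^\lambda t}{d}\Big)d^{\lambda-1}a_{tn^2/d^2}\Big)q^n.\tag{7}$$
These maps commute with $\mathcal H$. By Möbius inversion, they are jointly injective on series without constant term.

We use the classical Shimura correspondence in the following form. If $\lambda\ge1$ and $F\in M_{\lambda+1/2}(\chi)$, then $\mathrm{Sh}_tF$ plus a suitable constant lies in $M_{2\lambda}(\chi^2)$. If $F$ is a cusp form and $\lambda\ge2$, then $\mathrm{Sh}_tF\in S_{2\lambda}(\chi^2)$. See [Sh, Ni, Ci], and [LZ] for non-cuspidal forms.

We also need Coleman's families [Co2], constructed in half-integral weight in [R1]. The following local version suffices. Let $k_0=2p(p-1)$, and let $\mathcal E\equiv1\pmod{p^2}$ be the level one Eisenstein series of weight $k_0$. It is invertible near $Z$, so $S^\dagger_{k+k_0j}(\chi)=\mathcal E^jS_k^\dagger(\chi)$ for $j\in\mathbb Z$.

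The operator $\mathcal E^{-j}T_n\mathcal E^j$ is obtained from $T_n$ by inserting the factor $e_n^j$ before the trace, where $e_n=\mathcal E(z/n^\nu)/\mathcal E(z)$. The $q$-expansion principle gives $|e_n-1|\le p^{-2}$ on $\pi_1^{-1}(Z)$. Hence $|e_n-1|\le p^{-3/2}$ on a strict neighbourhood, and there $e_n^j=\exp(j\log e_n)$ is analytic in $j$ for $|j|\le1$.

Fix $\lambda\in\mathbb Z$ and $s\geq 0$. Riesz theory for the compact operator $U$ gives a closed disc $B$ around $j=0$ and finite free modules $\widetilde{\mathcal S}$ and $\mathcal S$ over $R=\mathcal O(B)$. They carry $\mathcal H$-actions and $q$-expansion maps to $R[[q]]$. Their fibres at an integer $j\in B$ are the slope $\le s$ spaces
$$S^\dagger_{\lambda+k_0j+1/2}(\chi)^{\le s}\qquad\text{and}\qquad S^\dagger_{2\lambda+2k_0j}(\chi^2)^{\le s}.$$
By (6), these consist of classical cusp forms when $j$ is a large positive integer. Such $j$ are Zariski dense in $B$. We shrink $B$ freely.

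**Proposition 3.** *Formula (7) defines jointly injective $\mathcal H\otimes R$-linear maps $\mathrm{Sh}_t:\widetilde{\mathcal S}\to\mathcal S$. For every $\lambda\in\mathbb Z$ and every eigensystem $x$, it defines jointly injective $\mathcal H$-linear maps*
$$\mathrm{Sh}_t:S^\dagger_{\lambda+1/2}(\chi)_x\to S^\dagger_{2\lambda}(\chi^2)_x.$$

*Proof.* For $p\nmid d$, the function $d^{\lambda-1}(d^{k_0})^j$ is analytic in $j$. So (7) defines a map $\widetilde{\mathcal S}\to R[[q]]$.

Let $n$ be the rank of $\mathcal S$. The $q$-expansion map is injective on the fibre at $0$. So, after shrinking $B$, some $n$ Fourier coefficients give an isomorphism $\mathcal S\cong R^n$. Given $F\in\widetilde{\mathcal S}$, let $g\in\mathcal S$ agree with $\mathrm{Sh}_tF$ in these coefficients.

At large positive integers $j$, the classical correspondence puts $\mathrm{Sh}_tF(j)$ in the fibre of $\mathcal S$, so it equals $g(j)$. By density, $\mathrm{Sh}_tF=g$. Equivariance also follows by density. Joint injectivity, both over $R$ and at $j=0$, follows from (7). ∎

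**Proposition 4.** *Let $\lambda\ge1$, let $x$ be any eigensystem, and let $h\in\mathcal H$. If $hM^\dagger_{2\lambda}(\chi^2)_x$ consists of classical forms, then so does $hM^\dagger_{\lambda+1/2}(\chi)_x$.*

*Proof.* Let $\sigma$ be the automorphism $T_n\mapsto n^{2\lambda-1}T_n$ of $\mathcal H$, and put $y=x\circ\sigma^{-1}$. The pairings of Theorem B satisfy $\{hF,G\}=\{F,\sigma(h)G\}$, so they pair $x$-parts perfectly with $y$-parts.

Since $S_{2-2\lambda}=0$, Theorem B in weight $2\lambda$ shows that $\sigma(h)$ kills $S^\dagger_{2-2\lambda}(\chi^2)_y$. Since $\chi'^2=\chi^2$, Proposition 3 for $1-\lambda$ shows that $\sigma(h)$ kills $S^\dagger_{3/2-\lambda}(\chi')_y$. Theorem B in weight $\lambda+\frac12$ now gives the result. ∎

## 5. Integral weight at critical slope

Let $\lambda\ge1$. Let $x$ be a classical, non-exceptional eigensystem occurring in $S^\dagger_{2\lambda}(\chi^2)$, and suppose that $\alpha=x(U)$ has valuation $2\lambda-1$. Take $s=2\lambda-1$. Let $\mathbb T$ be the image of $\mathcal H\otimes R$ in $\operatorname{End}_R\mathcal S$, and let $A$ be its local ring at the point $x$ above $j=0$.

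**Proposition 5.** *The ring $A$ is a discrete valuation ring, and $S^\dagger_{2\lambda}(\chi^2)[x]$ consists of classical forms.*

The smoothness argument is due to Bellaïche and Chenevier [BC1, Be], building on Kisin [Ki]. We give it in full because we need $p=2$, wild nebentypus and non-minimal tame level.

Let $G$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $L\infty$, let $G_p$ be a decomposition group at $p$, and let $\epsilon$ be the cyclotomic character. We normalize Galois representations so that $T_\ell$ is the trace of geometric Frobenius. We use four known results.

**(G1)** For a cuspidal newform $g$ of weight $\kappa\ge2$, the representation $\rho_g$ is absolutely irreducible and de Rham, with Hodge filtration jumps $0$ and $\kappa-1$. Its prime-to-$p$ conductor is the prime-to-$p$ level of $g$ [Ca]. The eigenvalues of $\varphi$ on $D_{\rm cris}(\rho_g)$ are the nonzero roots of the Hecke polynomial at $p$ [Sa]. These are also the nonzero eigenvalues of $U$ on the span of the $g(q^{p^i})$.

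**(G2)** If $g$ does not have CM by a subfield of $\mathbb Q(\zeta_{p^\infty})$, then $H^1_f(\mathbb Q,\operatorname{ad}\rho_g)=0$ [NT, Thm. 5.4]. Here $H^1_f=H^1_g$ by genericity [NT, §1]. So every first-order deformation of $\rho_g$ that is de Rham at $p$ is trivial.

**(G3)** The cohomology of a $(\varphi,\Gamma)$-module over an affinoid is computed by a perfect complex in degrees $[0,2]$, compatibly with base change [KPX, §4.4].

**(G4)** $H^2(G,\psi\epsilon^n)=0$ for $n\ge2$ and $\psi$ of finite order ([So], and [DF] for $p=2$).

*Proof of Proposition 5.*

**Step 1: $\mathbb T$ is reduced.** Shrinking $B$ and passing to a direct factor, we may assume that $x$ is the only point of $\mathbb T$ above $j=0$. The ring $\mathbb T$ is finite and torsion-free over $R$. So $A$ has dimension one, and the points above large positive integers are Zariski dense. Call these points *good*.

By newform theory, $\mathcal H$ acts semisimply on classical forms of weight $\kappa$ and finite slope different from $(\kappa-1)/2$. Indeed, a nonzero double root of a Hecke polynomial at $p$ has that slope. A nilpotent element of $\mathbb T$ therefore kills a dense set of fibres of $\mathcal S$, and so is zero.

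**Step 2: the representation at $x$.** Let $f$ be the newform, cuspidal or Eisenstein, attached to $x$. We claim that there is an exact sequence of $G_p$-representations
$$0\to\mu_1\to\rho_f\to\mu_2\to0,$$
where $\mu_1$ is finitely ramified, $\mu_2\epsilon^{2\lambda-1}$ is unramified, and $\varphi=\alpha$ on $D_{\rm cris}(\mu_2)$.

If $f$ is Eisenstein, then globally $\rho_f=\mu_1\oplus\mu_2$ with $\mu_1=\psi_1$ and $\mu_2=\psi_2\epsilon^{1-2\lambda}$. The slope forces $\alpha=\psi_2(p)p^{2\lambda-1}$, which gives the claim.

If $f$ is cuspidal, then by (G1) the slopes of $D_{\rm pst}(\rho_f)$ are $0$ and $2\lambda-1$. The slope zero line is a weakly admissible subobject, and it gives $\mu_1$. Since $\mu_1$ and $\mu_2$ have different weights, $\rho_f|_{G_p}$ is not isomorphic to a nontrivial quadratic twist of itself. So $f$ has no CM by a field ramified at $p$, and (G2) applies to $f$.

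**Step 3: a representation over $\mathbb T$.** As usual on the eigencurve, the representations at good points interpolate to a continuous odd pseudocharacter $G\to\mathbb T$. At $\mathrm{Frob}_\ell$ it has trace $T_\ell$ and determinant $\chi^2(\ell)\ell^{2\lambda-1}(\ell^{2k_0})^j$.

It is the trace of a representation $\rho=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ over the total fraction ring of $\mathbb T$, with complex conjugation diagonal. The entries $a,d$ lie in $\mathbb T$. The entries $b,c$ are continuous and span finite faithful $\mathbb T$-modules $\mathfrak b,\mathfrak c$. The ideal $\mathfrak r=\mathfrak b\mathfrak c\subset\mathbb T$ cuts out the reducible locus. For these standard facts see [BC2, §§1.4–1.5 and 7.5].

We show that $\mathfrak b$ and $\mathfrak c$ are cyclic at $x$. If $f$ is cuspidal, this follows from $\mathfrak rA=A$.

If $f$ is Eisenstein, order the basis so that $a\equiv\mu_1$ and $d\equiv\mu_2$ at $x$. The duals of the fibres of $\mathfrak b$ and $\mathfrak c$ at $x$ embed in $H^1(G,\eta\epsilon^{2\lambda-1})$ and $H^1(G,\eta^{-1}\epsilon^{1-2\lambda})$, where $\eta=\psi_1/\psi_2$ is even [BC2, Thm. 1.5.5]. Both groups have dimension one:

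- For the first group and $\lambda\ge2$, use (G4) and the Euler characteristic formula.
- For the first group and $\lambda=1$, use Kummer theory and Dirichlet's $S$-unit theorem. Since $x$ is not exceptional, $\eta$ is nontrivial on the decomposition group at every prime dividing $L$. So only the infinite place contributes.
- For the second group, (G4) and the Euler characteristic formula give $H^1(G,\eta\epsilon^{2\lambda})=0$. The character $\eta\epsilon^{2\lambda}$ has no invariants at finite places. Poitou–Tate duality then gives $H^2(G,\eta^{-1}\epsilon^{1-2\lambda})=0$, and the Euler characteristic formula applies again.

In both cases, after shrinking $B$ and conjugating by a diagonal matrix, we have $\mathfrak b=\mathbb T$ and $\mathfrak c=\mathfrak r$ is principal. Thus $\rho$ is a continuous representation $G\to\mathrm{GL}_2(\mathbb T)$.

**Step 4: tangent vectors.** Let $\mathbb D$ be the ring of dual numbers over $K$. A tangent vector $A\to\mathbb D$ gives a representation $\widetilde V$ over $\mathbb D$ and a lift $\tilde\alpha$ of $\alpha$, namely the image of $U$.

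*Claim. Suppose that $\widetilde V|_{G_p}$ has a subcharacter $\tilde\mu_1$ lifting $\mu_1$, with quotient $\tilde\mu_2$. Then both characters $\tilde\mu_i/\mu_i$ are unramified. If in addition the trace of $\widetilde V$ on $G$ is $K$-valued, then the tangent vector is zero.*

Apply (G3) to $D_{\rm rig}(\rho|_{G_p})$ with $\varphi$ replaced by $U^{-1}\varphi$. After specialization to an Artinian quotient of $\mathbb T$, its $H^0$ embeds in $D_{\rm cris}^{\varphi=U}$. Equality holds at good points, where the filtration jumps are nonnegative [Ber]. So $H^0$ is nonzero at good points, by (G1), and has dimension at most one at $x$, by Step 2.

A complex that is minimal at $x$ therefore has rank one in degree zero. Its first differential vanishes at the good points near $x$, and hence is zero by Step 1. Specializing to $\mathbb D$ gives
$$\dim_KD_{\rm cris}(\widetilde V)^{\varphi=\tilde\alpha}\ge2.$$
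The character $\tilde\mu_1$ contributes nothing to this space, since $v(\alpha)>0$. So $\tilde\mu_2$ is crystalline with Frobenius $\tilde\alpha$. In particular $\tilde\mu_2/\mu_2$ is unramified.

The Sen polynomial of $\rho$ has constant term zero, because this holds at good points. The Sen weight of $\tilde\mu_2$ is a unit, so that of $\tilde\mu_1$ is zero. Hence $\tilde\mu_1/\mu_1$ is unramified.

Suppose now that the trace is $K$-valued. Then so are the determinant and the images of $j$ and of all $T_\ell$. Since $\mu_1\ne\mu_2$, we also get $\tilde\mu_2=\mu_2$, and so $\tilde\alpha=\alpha$. As $U$ and the $T_\ell$ generate $\mathbb T$ over $R$, the tangent vector is zero. This proves the claim.

**Step 5: $A$ is a discrete valuation ring.** Suppose $f$ is cuspidal. The obstruction to lifting the line $\mu_1$ is a linear map from the tangent space of $A$ to $H^1(G_p,\mu_2/\mu_1)$. This group has dimension one, since $\mu_2/\mu_1\ne1,\epsilon$.

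A vector in the kernel satisfies the hypothesis of the claim. Then $\operatorname{Hom}(\tilde\mu_2,\tilde\mu_1)$ is a finitely ramified representation twisted by a positive power of $\epsilon$. All extension classes with values in such a representation are de Rham, so $\widetilde V$ is de Rham. By (G2) it is the trivial deformation, and by the claim the vector is zero. Thus the tangent space has dimension at most one.

Suppose $f$ is Eisenstein. If a tangent vector kills $\mathfrak r$, then $\widetilde V$ is globally upper triangular. By the claim, the global characters $\tilde\mu_i/\mu_i$ are unramified at $p$. They are then trivial, because $\operatorname{Hom}(G,K)$ is spanned by $\log\epsilon$. So the vector is zero. Hence the principal ideal $\mathfrak rA$ is the maximal ideal.

In both cases $A$ is a discrete valuation ring.

**Step 6: counting eigenforms.** Shrink $B$ so that $\mathbb T$ is a regular domain and $\mathcal S$ is free over it, say of rank $n$. At every point $z$, the $z$-eigenspace in the fibre of $\mathcal S$ above $j(z)$ then has dimension $n$.

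Let $N_x$ be the prime-to-$p$ level of $f$. For a good point $z$, let $N_z$ be the prime-to-$p$ level of its newform $g$, so that $N_z\mid M$. We claim that $N_x\mid N_z$ for all but finitely many good $z$.

Let $\ell\mid M$. The trace of an element of wild inertia at $\ell$ takes only countably many values on the curve, namely sums of two roots of unity. It is therefore constant, and so is the Swan conductor. The dimension of the inertia invariants is upper semicontinuous, and it cannot decrease under semisimplification. The claim now follows from (G1), and from the fact that the level of an Eisenstein newform is the product of the conductors of $\psi_1$ and $\psi_2$.

Fix such a $z$, and let $\sigma_0$ denote the number of divisors. A $z$-eigenform is a combination of the forms $g(q^{dp^i})$ with $d\mid M/N_z$. Being a $U$-eigenform, it is determined by its coefficients of index prime to $p$. These involve only the terms with $i=0$. Hence
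$$n\le\sigma_0(M/N_z)\le\sigma_0(M/N_x).$$

On the other hand, $f$ has nebentypus $\chi^2$, by the formula for the determinant. Let $f_\alpha$ be its stabilization with $U$-eigenvalue $\alpha$. Since $\alpha\ne0$, newform theory shows that the $p$-part of the level of $f_\alpha$ is either $p$ or the $p$-part of the conductor of $\chi^2$. So $f_\alpha$ has level dividing $N_xp^m$. The forms $f_\alpha(q^d)$, for $d\mid M/N_x$, are linearly independent. By Lemma 1 they lie in $S^\dagger_{2\lambda}(\chi^2)[x]$. There are at least $n$ of them, so they span it. ∎

## 6. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* Put $k=\lambda+\frac12$. If $F$ is classical, some $\mathrm{Sh}_tF$ is nonzero, and the classical correspondence shows that $x$ is classical.

Conversely, suppose that $x$ is classical. Its slope is at most $2\lambda-1$, and by (6) we may assume equality. By Lemma 1, the generalized $x$-eigenspaces of $M^\dagger$ and $S^\dagger$ agree, both in weight $k$ and in weight $2\lambda$. By Proposition 3, $x$ occurs in $S^\dagger_{2\lambda}(\chi^2)$, so Proposition 5 applies.

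Proposition 3 also shows that $\widetilde{\mathcal S}$ is a $\mathbb T$-module. The localizations of $\mathcal S$ and $\widetilde{\mathcal S}$ at $x$ are finite modules over the discrete valuation ring $A$, and $j$ acts injectively on them. They are therefore free. Let $\varpi$ be a uniformizer of $A$, and write $jA=\varpi^eA$. Reducing modulo $j$, we find that
$$M^\dagger_{2\lambda}(\chi^2)_x\quad\text{and}\quad M_k^\dagger(\chi)_x\quad\text{are free over }A/\varpi^e.\tag{8}$$

The map $\mathcal H\to A/jA$ is surjective, so we can choose $h\in\mathcal H$ mapping to $\varpi^{e-1}$. In a free $A/\varpi^e$-module, the image of $\varpi^{e-1}$ is the kernel of $\varpi$. Hence
$$hM^\dagger_{2\lambda}(\chi^2)_x=M^\dagger_{2\lambda}(\chi^2)[x],\qquad hM_k^\dagger(\chi)_x=M_k^\dagger(\chi)[x].$$
The first space is classical by Proposition 5. By Proposition 4, so is the second, and it contains $F$. ∎

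*Proof of Corollary C.*

(1) Here $S_{2-k}=0$. By Theorem B, the two sides have the same zeros with the same multiplicities. Both are entire $p$-adic power series with constant term $1$, so they are equal.

(2) Let $\psi$ be the product of two odd primitive characters whose conductors are coprime to each other and to $p$. Let $r$ be its conductor, and put $L=4r^2p$. The series $\sum_{n\ge1}\psi(n)q^{n^2}$ is a cusp form of weight $\frac12$ [SS], with $U$-eigenvalue $\psi(p)$. So the family of §4 with $s=0$ through weight $\frac12$ has positive rank.

Thus $S^\dagger_{1/2+k_0j}(\psi)$ contains a form of slope zero for each of the infinitely many negative integers $j\in B$. There are no nonzero classical forms of these weights. For $\lambda=1-k_0j$, Theorem B gives a non-classical form of weight $\lambda+\frac12$ killed by a power of $U-\alpha$, where $v(\alpha)=2\lambda-1$.

(3) Theorem A gives $M_k^\dagger(\chi)[x]\subset M_k(\chi)_x$. Conversely, let $F\in M_k(\chi)_x$. Each $\mathrm{Sh}_tF$ is classical up to an additive constant. Applying a power of $U-x(U)$ shows that this constant is zero. By the semisimplicity noted in Step 1 of §5, $\ker x$ kills every $\mathrm{Sh}_tF$, and hence it kills $F$. The dimension formula now follows from (8).

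(4) By Proposition 3, the eigensystem $x$ is a point of the integral weight eigencurve. This defines its Galois representation $\rho_x$. Irreducibility implies that $x$ is not exceptional. If $x$ is classical, then $\rho_x$ is de Rham by (G1).

Conversely, suppose that $\rho_x$ is de Rham. Its Hodge–Tate weights are $0$ and $2\lambda-1$, and it occurs in the completed cohomology of modular curves [Em]. By the main theorem of [Pa], an absolutely irreducible representation with these properties comes from a cuspidal newform of weight $2\lambda$. As in Steps 3 and 4 of §5, semicontinuity of $H^0$ shows that $x(U)$ is an eigenvalue of $\varphi$ on $D_{\rm cris}(\rho_x)$. By (G1), $x$ is classical, and Theorem A applies. ∎
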